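\documentclass[aps,prb,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{Sachdev-Ye-Kitaev model: The scree law of the non-self-averaging modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the Sachdev-Ye-Kitaev (SYK) model fluctuates from sample to
sample on scales far above the level spacing. Numerical work has suggested that
$O(1)$ modes of the singular value decomposition (SVD) absorb these fluctuations
and leave a Thouless energy of the order of the band width. We determine how fast
the SVD converges for large systems. For $N$ Majorana fermions with Gaussian
$q$-body couplings, $q$ a multiple of four, we prove that removing $k$ modes from
the bulk levels leaves a mean square residual of at least $N^{-k-o(k)}$. This
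exponent is attained once the levels are slightly broadened, and it does not
depend on $q$. As a result, $k$ modes raise the Thouless energy to at most
$N^{k/2+o(k)}$ level spacings, an exponentially small part of the band. We also
prove that the level staircase has at least $cN$ modes, each exponentially larger
than the total variance allowed by random matrix theory.
\end{abstract}

\maketitle

\section{Introduction}

The Sachdev-Ye-Kitaev (SYK) model \cite{sy,kitaev,ms} is a standard testing ground
for many-body quantum chaos. Its neighboring levels are seen numerically to follow
random matrix theory (RMT) \cite{gv,you}. Over longer stretches of the spectrum the
agreement ends, and the scale at which this happens is called the Thouless energy.

For the SYK model this scale depends on how the spectrum is unfolded. If the
ensemble averaged density is used, the number variance soon grows quadratically
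\cite{gv}. The reason is that $N$ fermions with $q$-body interactions have only
$\Lambda=\binom Nq$ random couplings, so the width of the spectrum has a relative
variance of order $1/\Lambda$ \cite{ab,ghst,jv}. The width is only the first of many
global modes. Jia and Verbaarschot \cite{jv} expanded these modes in Q-Hermite
polynomials and computed the covariances of the first six. They argued that the
number of modes is of order $N$, with the rough estimate $(N/2q)\ln N$. Berkooz,
Brukner, Narovlansky and Raz \cite{bbnr} traced the modes to rotation invariants of
the couplings, and worked out the first two.

The singular value decomposition (SVD) finds such modes directly from the data
\cite{fossion}. Berkovits \cite{berk} applied it to the complex SYK model with up
to 16 sites. In the scree plot, which lists the squared singular values $\lambda_k$
in decreasing order, between two and six modes stood out, and removing them
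restored RMT behavior over hundreds of levels. Taking the number of these modes to
remain $O(1)$, Ref.~\onlinecite{berk} concluded that the realization adjusted
Thouless energy $E_{Th^*}$ is of the order of the band width.

The rigorous literature controls the leading fluctuation. It includes a central
limit theorem for linear statistics \cite{ftw}, a mesoscopic local law \cite{bc},
and a bound on the relative variance of the partition function at small complex
inverse temperature \cite{zl}. None of these works gives the size of the $k$-th
mode. Since the invariants of degree $d$ contribute a variance of order
$\Lambda^{-d/2}$, counting one mode per degree would suggest
$\lambda_k\sim N^{-qk/2}$.

Here we show that the law is instead $\lambda_k=N^{-k+o(k)}$, whatever the value of
$q$. The lower bound on the residual holds for the exact levels, and the matching
upper bound for slightly broadened levels. The decay is slow because the invariants
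of degree $o(k)$ already deform the spectrum in about $k$ independent ways. It
follows that no fixed number of modes brings $E_{Th^*}$ near the band width. We
also prove that the number of non-universal modes grows at least linearly with $N$.

The model and the results are stated in Sec.~\ref{s2}. Section \ref{s3} collects
estimates for large energy scales. In Sec.~\ref{s4} we show that the shapes of the
global modes are independent, which is the main step. The scree law and the bound
on $E_{Th^*}$ are derived in Sec.~\ref{s5}, and the modes are counted in
Sec.~\ref{s6}. Section \ref{s7} discusses the scope of the results.

\section{Majorana SYK model}
\label{s2}

Fix $q\in\{4,8,12,\dots\}$, let $N$ be even, and let
$\{\gamma_i,\gamma_j\}=2\delta_{ij}$. For $I=\{i_1<\dots<i_q\}$ put
$\Gamma_I=\gamma_{i_1}\cdots\gamma_{i_q}$, which is Hermitian and squares to one.
The Hamiltonian is
\begin{equation}
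H=\frac{\sigma}{\sqrt\Lambda}\sum_I g_I\Gamma_I,\qquad \sigma^2=\frac N{2q},
\end{equation}
with independent standard Gaussian $g_I$. We write $\langle\cdot\rangle$ for the
ensemble average and normalize $\tr 1=1$. The letters $c,C$ denote positive
constants independent of $N$. In Secs.~\ref{s3} and \ref{s6} they depend only on
$q$, unless they carry a subscript.

We take the $K=2^{N/2-1}$ levels $E_1\le\dots\le E_K$ of one parity sector, and set
$x_i=E_i/\sigma$. The bulk spacing is of order $\Delta=\sigma/K$. Let $\mu_\eta$ be
the normalized density of the $x_i$, convolved with a Gaussian of variance
$\eta^2\le1$. Its distribution function $\mathcal N_\eta(x)$ is the level staircase,
and its quantile function is $x_\eta(u)$. For $\eta=0$ the latter lists the levels
themselves: $x_0(u)=x_i$ for $i-1<Ku\le i$.

As in Ref.~\onlinecite{berk} we keep a fixed central fraction of the levels,
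$U=[u_0,1-u_0]$, with $u_0\in(0,\frac12)$ a dyadic rational. Let
$\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the kernel
$\langle x_\eta(u)x_\eta(u')\rangle$ on $L^2(U)$. For $\eta=0$ they are the squared
singular values of the table of levels of $M\to\infty$ realizations, divided by
$MK$. The residual after removing $k$ modes is
\begin{equation}
R_k=\sum_{j>k}\lambda_j=\min_{\dim V=k}\big\langle \operatorname{dist}(x_\eta,V)^2\big\rangle .
\end{equation}

{\it Result 1 (scree law).} For every $\epsilon>0$ there is a $k_0$ such that, for
each $k\ge k_0$ and all sufficiently large $N$,
\begin{align}
R_k&\ge N^{-(1+\epsilon)k} &&\text{for } 0\le\eta\le1,\label{low}\\
R_k&\le C_k\,N^{1-k} &&\text{for } N^{-1/2}\ln N\le\eta\le1.\label{up}
\end{align}
The lower bound also holds for the expected residual per realization when $V$ is
fitted to any finite number $M>k$ of realizations.

Since $(R_k-R_{3k})/2k\le\lambda_{k+1}\le R_k$, the broadened spectrum obeys
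$\lambda_k=N^{-k+o(k)}$. Here and below $o(k)$ refers to taking $N\to\infty$ first
and $k\to\infty$ afterwards.

To define the Thouless energy, take $\eta=0$ and let $P$ be the number of levels in
the window. From each of $M\ge k+2$ realizations subtract a vector in a common
$k$-dimensional space $V$, which may be fitted to the data, and call the remainder
$r_i$. The counterpart of the number variance for level positions is the variance
of the distance between $n$-th neighbors,
\begin{equation}
\mathcal V_k(n)=\Big\langle\frac1P\sum_{i\le P-n}K^2(r_{i+n}-r_i)^2\Big\rangle ,
\end{equation}
where the average includes the mean over the $M$ realizations. In RMT it grows as
$\ln n$. We take $E_{Th^*}=n\Delta$, with $n$ the first value at which
$\mathcal V_k(n)$ exceeds the RMT value by a fixed amount.

{\it Result 2 (Thouless energy).} For $\epsilon$, $k$ and $N$ as in Result 1,
\begin{equation}
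\mathcal V_k(n)\ge n^2N^{-(1+\epsilon)k}\qquad\text{for }1\le n\le KN^{-k}.
\label{thou}
\end{equation}
Hence $E_{Th^*}\le N^{k/2+o(k)}\Delta$.

Finally, let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of the covariance of the
whole staircase $\mathcal N_\eta$ on $L^2(\mathbb R)$.

{\it Result 3 (number of modes).} For large $N$, all $0\le\eta\le1$ and all
$1\le k\le cN$,
\begin{equation}
\Big(\frac{ck}N\Big)^{Ck}\le\nu_k\le\Big(\frac{Ck}N\Big)^{k}+Ce^{-c\eta^2N}.
\label{ext}
\end{equation}

In particular, after reducing $c$, the exact staircase has $cN$ modes with
$\nu_k\ge K^{-1/2}$. For comparison, the variance of the staircase at a point is
$O(K^{-2}\ln K)$ in RMT, and $O(K^{-1})$ for independent levels.

\section{Large energy scales}
\label{s3}

Large energy scales are described by $Z(\beta)=\tr e^{\beta H}$ at small complex
$\beta$. We use an expansion in Wick pairs, introduced for this purpose by Zlokapa
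\cite{zl}, and the chord signs of Ref.~\onlinecite{gpsz}. The estimates of this
section are variants of known ones, derived here in the form that we need.

Put $\bar Z=\langle Z\rangle$. For Majorana monomials $O_1,\dots,O_r$ placed at
times $1\ge s_1\ge\dots\ge s_r\ge0$, define
\begin{equation}
[O]=\bar Z^{-1}\big\langle\tr\big(e^{\beta(1-s_1)H}O_1e^{\beta(s_1-s_2)H}\cdots O_re^{\beta s_rH}\big)\big\rangle ,
\end{equation}
and $\tr O=\tr(O_1\cdots O_r)$. Wick's theorem pairs the factors of $H$ into chords
$\alpha=(I,s,s')$, with measure
$\int d\alpha=\beta^2\sigma^2\Lambda^{-1}\sum_I\int_{s<s'}ds\,ds'$. Commuting the
two ends of each chord together gives
\begin{equation}
\bar Z\,[O]=\tr O\sum_{n\ge0}\frac1{n!}\int d\alpha_1\cdots d\alpha_n
\prod_{i<j}w(\alpha_i,\alpha_j)\prod_i\chi(\alpha_i).
\label{gas}
\end{equation}
Here $w=-1$ if the two chords cross and their index sets share an odd number of
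Majoranas, and $w=1$ otherwise. The sign $\chi$ comes from moving $\Gamma_I$ through
the $O_a$ that lie between $s$ and $s'$.

The logarithm of the sum in Eq.~(\ref{gas}) is the Mayer series, in which
$\prod w$ is replaced by the sum $\varphi$ of $\prod(w-1)$ over connected graphs.
Penrose's identity \cite{penrose} writes $\varphi$ as a sum over trees of
$\prod(w-1)$ times some factors $w$. As $|w|=1$, this gives
$|\varphi|\le\sum_{\rm trees}\prod|w-1|$. Two random index sets meet with
probability at most $q^2/N$, and there are $n^{n-2}$ trees. The clusters of $n$
chords therefore have total absolute weight at most $N(C|\beta|^2)^n$.

A cluster involves at most $qn$ Majoranas. By permutation symmetry, the share of
the weight that involves one given Majorana is at most $qn/N$, and the share that
involves two given ones is at most $(qn/N)^2$. Only clusters that meet $O$
contribute to $\ln([O]/\tr O)$. Thus there is a $\beta_0>0$ such that, for
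$|\beta|\le\beta_0$,
\begin{equation}
\ln\bar Z=\tfrac12\sigma^2\beta^2+O(N|\beta|^4),\qquad
|[O]|\le|\tr O|\,e^{C\ell|\beta|^2},
\label{mayer}
\end{equation}
where $\ln \bar Z$ is analytic and $\ell$ is the number of Majoranas in $O$. We
choose $\beta_0$ so small that $|\bar Z(it/\sigma)|\le e^{-t^2/4}$ for real
$|t|\le\sigma\beta_0$.

Suppose that $\ell$ is fixed and each Majorana $e$ of $O$ occurs exactly twice, at
times $s_e$ and $s_e'$. Clusters that meet two of these Majoranas have weight
$O(1/N)$, and the other clusters contribute additively. Hence
\begin{equation}
[O]=\tr O\prod_eG_N(|s_e-s_e'|)\,\big(1+O(1/N)\big),\qquad
G_N(s)=[\gamma_1(s)\gamma_1(0)].
\label{fact}
\end{equation}
Differentiating $G_N$ inserts $\beta(\gamma_1H-H\gamma_1)$, which contains only the
terms with $1\in I$, each with a factor $2\gamma_1\Gamma_I$. Integrating by parts in
$g_I$ and using Eq.~(\ref{fact}) and $2q\sigma^2/N=1$, we get
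\begin{equation}
G_N'(s)=\beta^2\int_0^1\sgn(s-s')\,G_N(|s-s'|)^{q-1}G_N(s')\,ds'+O(1/N).
\end{equation}
By induction on the order in $\beta$, the Taylor coefficients of $G_N$ converge,
uniformly in $s$, to those of the formal solution of
\begin{equation}
G'=\beta^2\,G^{q-1}*G\quad\text{on }(0,1),\qquad G(0^+)=1 .
\label{sd}
\end{equation}
Here $G$ is extended antiperiodically and $*$ is convolution over $[0,1]$. The
function $G$ is odd, because $G_N(s)=G_N(1-s)$. This is the usual Schwinger-Dyson
equation \cite{ms}, established nonperturbatively in Ref.~\onlinecite{he}.

We turn to the fluctuations. For a set $B$ of $r\ge0$ couplings let
$Z_B=(\sqrt\Lambda/\sigma)^r\,\partial_BZ/\bar Z$, where $\partial_B$ differentiates
once in each of them. By Duhamel's formula, each derivative $\partial_I$ inserts
$(\beta\sigma/\sqrt\Lambda)\int_0^1ds\,\Gamma_I(s)$. The Hermite expansion of a
function $F$ of the couplings gives
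\begin{equation}
\Var F=\sum_{k\ge1}\frac1{k!}\sum_{I_1,\dots,I_k}
\big|\langle\partial_{I_1}\cdots\partial_{I_k}F\rangle\big|^2 .
\label{herm}
\end{equation}
With Eq.~(\ref{mayer}) this yields
$\Var Z_B\le C_r\sum_{k\ge1}(CN|\beta|^2)^kp_k/k!$. Here $p_k$ is the largest
probability that $k$ random index sets have a prescribed symmetric difference.

Fourier inversion on $\{\pm1\}^N$ bounds $p_k$ by the $k$-th absolute moment of
$\Lambda^{-1}\sum_I\prod_{i\in I}z_i$, with independent random signs $z_i$. By
hypercontractivity \cite{od} this moment is at most $(k^q/\Lambda)^{k/2}$. So
$p_k\le\min(1,qk/N)^{2k}$, and $N^kp_k/k!\le C^kk/N$. After reducing $\beta_0$,
\begin{equation}
\Var Z_B\le C_r/N\qquad(|\beta|\le\beta_0).
\label{var}
\end{equation}

The normalized partition function of a parity sector is
$Z_+=Z\pm\tr(\Gamma_*e^{\beta H})$, with $\Gamma_*$ the parity operator. The second
term starts at order $\beta^{N/q}$. Wick's theorem gives
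$\langle\tr H^{2n}\rangle\le(2n-1)!!\,\sigma^{2n}$, so the root mean square of this
term is at most $\sum_{n\ge N/q}(e|\beta|)^n$. For small $\beta_0$ this is
exponentially smaller than $|\bar Z|$. Cauchy's estimate now gives
\begin{equation}
\frac{Z_+(\beta)}{\bar Z(\beta)}=1+\sum_{j\ge2}y_j\beta^j,\qquad
\langle y_j^2\rangle\le\frac CN\,\beta_0^{-2j}.
\label{y}
\end{equation}
Each $y_j$ is a real polynomial of degree at most $j$ in the couplings. For $j<N/q$
it does not depend on the sector. The Fourier transform of $\mu_\eta$ is
$Z_+(it/\sigma)e^{-\eta^2t^2/2}$, so $y_j$ enters the spectrum with the factor
$\sigma^{-j}$. The scree law will follow if the $y_j$ are far enough from being
functions of one another.

\section{Shapes of the global modes}
\label{s4}

The aim of this section is the following bound. For every $\epsilon>0$ and every
sufficiently large fixed $D$, the vector $y=(y_4,\dots,y_D)$ satisfies
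\begin{equation}
\operatorname{Prob}(y\in S)\le N^{\epsilon D^2}\operatorname{vol}(S)+o(1)
\qquad(N\to\infty),
\label{spread}
\end{equation}
uniformly over measurable $S\subset\mathbb R^{D-3}$.

{\it Graphs.} Let $\mathcal G$ be a connected $q$-regular multigraph without loops,
with $d>2$ vertices. Assign a different Majorana to each edge. The vertices then
become $d$ distinct couplings. These are the graphs that label the invariants of
Ref.~\onlinecite{bbnr}. Exchanging the times of two adjacent vertices multiplies
$\tr O$ by $-1$ for each edge between them, so $\tr O=\pm\prod_e\sgn(s_e-s_e')$ with
a fixed sign. By Eqs.~(\ref{fact})--(\ref{var}),
$(\sqrt\Lambda/\sigma)^d\partial_{\mathcal G}y_j$ converges in mean square to the
coefficient $c_{\mathcal G,j}$ of $\beta^j$ in
\begin{equation}
c_{\mathcal G}(\beta)=\pm\beta^d\int_{[0,1]^d}\prod_eG(s_e-s_e')\,d^ds .
\label{shape}
\end{equation}
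We call $c_{\mathcal G}$ the shape of $\mathcal G$. If some Majorana occurs only
once in a set $B$, the corresponding limit for $\partial_By_j$ is zero.

We only need necklaces, that is, cycles of at least two beads joined by single
edges. Let $\hat A(\omega)=\int_0^1e^{i\omega s}A(s)\,ds$ for
$\omega\in\pi(2\mathbb Z+1)$, and put $v=i/\omega$. We use three beads, each written
together with one joining edge:
\begin{align}
X&=\beta^2\,\hat G\;\widehat{G^{q-1}},\\
Y&=\beta^2\,\hat G\;\widehat{G^{q-2}A},\qquad A=\beta^2\,G*G^{q-1}*G,\\
T&=\beta^3\,\hat G\;\big(G^{q/2-1}\,(G^{q/2}*G^{q/2})\big)^{\wedge}.
\end{align}
They are a melon, a melon with a melon on one line, and a triangle, and they have
2, 4 and 3 vertices. Up to a sign, the shape of a necklace is the sum over $\omega$
of the product of its beads. All three beads are even in $v$. In $\beta$, the beads
$X$ and $Y$ are even and $T$ is odd. To lowest order, $X=4\beta^2v^2+\dots$ and
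$T=4\beta^3v^2+\dots$.

{\it The three beads are algebraically independent.} Call a formal series
$\sum_n\beta^nA_n$ admissible if each $A_n$ is a real polynomial of degree at most
$n$, either in $s\in(0,1)$ or in $v$. Its top part keeps only the terms of degree
exactly $n$. It is a series in $\tau=\beta s$ or in $\xi=\beta v$, and taking it
respects sums and products.

If $A$ and $B$ are admissible in $s$, so is $\beta A*B$. For antiperiodic $A$ and
$B$, integration by parts shows that $\beta\hat A$ is admissible in $v$, and that
\begin{equation}
\tp(\beta\hat A)=2L(\tp A),\qquad \tp(\beta A*B)=2\,\tp A\star\tp B .
\end{equation}
Here $L\tau^n=n!\,\xi^{n+1}$ and $(a\star b)(\tau)=\int_0^\tau a(\tau-\tau')b(\tau')\,d\tau'$,
so that $L(a\star b)=La\cdot Lb$. Equation (\ref{sd}) shows that $G$ is admissible,
and hence so are the beads. The even series $f=\tp G$ obeys
\begin{equation}
f'=2f^{q-1}\star f,\qquad f(0)=1 ,
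\label{f}
\end{equation}
and the top parts of the beads are
\begin{equation}
\tp X=4Lf\cdot Lf^{q-1}=2Lf',\qquad
\tp Y=4Lf\cdot L(f^{q-2}a),\qquad \tp T=0,
\end{equation}
where $a=2f\star f'$. The last equality holds because $T$ is odd in $\beta$ and even
in $v$.

The series $f$ is the infinite temperature Green function at imaginary time, whose
singularity is familiar from the study of operator growth \cite{parker}. Its
coefficients are nonnegative, and we claim that its radius of convergence $\tau_0$
satisfies
\begin{equation}
0<\tau_0<\infty,\qquad f(\tau)\to\infty\quad\text{as }\tau\uparrow\tau_0 .
\end{equation}
Indeed, $f'$ is dominated coefficient by coefficient by $2\tau f^q$, so $\tau_0>0$.
Also $f''\ge2f^{q-1}$ on $[0,\tau_0)$, so $\tau_0<\infty$. Suppose that $f\le f_*$ on
$[0,\tau_0)$. The Picard iterates of Eq.~(\ref{f}), started from $1$, increase to $f$
coefficient by coefficient. If $2\delta(\tau_0+\delta)(f_*+1)^q\le1$, they stay below
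$f_*+1$ on $[0,\tau_0+\delta]$ by induction. The series would then converge beyond
$\tau_0$, which is impossible.

Now assume that $\tp X$ and $\tp Y$ satisfy a nontrivial polynomial relation. Both
are even in $\xi$, with $\tp X=4\xi^2+\dots$ and $\tp Y=O(\xi^4)$. So
$\tp Y=\tp X\cdot\Theta(\tp X)$ for a formal series $\Theta$ with $\Theta(0)=0$. This
series is algebraic, hence convergent, and its $n$-th coefficient is bounded by
$C^n$. Inverting $L$, we find that on $[0,\tau_0)$
\begin{equation}
f^{q-2}a\le f^{q-1}\star h,\qquad h=\sum_{n\ge1}(2Cf')^{\star n}=2Cf'+2C\,h\star f' .
\label{contra}
\end{equation}
The sum converges there, since $(f')^{\star n}\le(f')^n\tau^{n-1}/(n-1)!$. For
nonnegative increasing functions $a_1,a_2$ on $[0,\tau_0)$ and $0<\delta<\tau_0$,
splitting the integral at $\delta$ gives
\begin{equation}
(a_1\star a_2)(\tau)\le a_1(\tau)\int_0^\delta a_2+a_2(\tau)\int_0^{\tau_0-\delta}a_1 .
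\end{equation}
We apply this three times, with $\delta$ arbitrarily small and $\tau\uparrow\tau_0$.
The pair $(h,f')$ gives $h=O(f')$. The pair $(f^{q-1},f)$ gives $f'=o(f^{q-1})$. The
pair $(f^{q-1},f')$ gives $f^{q-1}\star f'=o(f^{q-1})$. The right side of the
inequality in Eq.~(\ref{contra}) is therefore $o(f^{q-1})$. But $a\ge2(f-1)$, so the
left side is at least $2f^{q-2}(f-1)$. This is a contradiction.

Finally, suppose that $Q(X,Y,T)=0$ for a nonzero polynomial $Q$. Since $T\ne0$, we
may divide out powers of $T$ and assume that $Q(\cdot,\cdot,0)$ is nonzero. Taking
top parts gives $Q(\tp X,\tp Y,0)=0$, which was just excluded. This proves the
independence.

{\it Small graphs reach every order in $\beta$.} We use the counting of unknowns
that is standard in transcendence proofs. The polynomials $Q$ of degree at most $m$
form a space of dimension greater than $m^3/6$. Requiring $Q(X,Y,T)=O(\beta^n)$
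imposes at most $n^2$ linear conditions. Thus some $Q\ne0$ meets them with
$n=\lfloor(m^3/6)^{1/2}\rfloor$. By independence, $W=Q(X,Y,T)$ is not zero, so
\begin{equation}
W=\beta^{n_0}W_0(v)+\dots,\qquad n_0\ge\lfloor(m^3/6)^{1/2}\rfloor ,
\end{equation}
with $W_0$ a nonzero, even, real polynomial. Each monomial of $W$ has at most $4m$
vertices. Given $\epsilon'>0$, fix $m$ so that $4m/n_0\le\epsilon'$.

Any $j\ge4$ can be written as $j=2n_0p+2l+3l'$ with nonnegative integers $p,l,l'$,
where $l+l'\ge2$ and $2l+3l'<2n_0+4$. Then
\begin{equation}
\sum_\omega W^{2p}X^lT^{l'}=\beta^j\sum_\omega W_0(i/\omega)^{2p}\Big(\frac{-4}{\omega^2}\Big)^{l+l'}+O(\beta^{j+1}).
\end{equation}
The coefficient of $\beta^j$ is not zero, because its terms have one sign and only
finitely many vanish. The left side is a linear combination of shapes of necklaces
with at most $\epsilon'j+2n_0+4$ vertices. Letting $j$ run from $4$ to $D$, we obtain
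a triangular system of full rank. Hence there are necklaces
$\mathcal G_1,\dots,\mathcal G_{D-3}$, with $d_i\le\epsilon'D+2n_0+4$ vertices, such
that
\begin{equation}
\det\big(c_{\mathcal G_i,j}\big)_{1\le i\le D-3,\;4\le j\le D}\ne0 .
\label{rank}
\end{equation}

{\it Proof of Eq.~(\ref{spread}).} Place these necklaces on disjoint sets of
Majoranas. Choose one vertex $I_i$ of each, and let $B_0$ be the set of all the other
vertices. The Jacobian $\mathcal J=\det(\partial y_j/\partial g_{I_i})$ is a
polynomial of degree at most $D^2$ in the couplings.

By the Leibniz rule, $\partial_{B_0}\mathcal J$ is a sum of determinants
$\det(\partial_{B_i}y_j)$. The sets $B_i\ni I_i$ run over the partitions of all the
vertices. After rescaling, row $i$ tends to zero unless every Majorana of $B_i$
occurs twice in it. Since $\mathcal G_i$ is connected, this requires
$B_i\supset\mathcal G_i$ for all $i$, and hence $B_i=\mathcal G_i$. So
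$(\sqrt\Lambda/\sigma)^{\sum d_i}\partial_{B_0}\mathcal J$ converges in probability to
the determinant (\ref{rank}).

A derivative increases the Gaussian $L^2$ norm of a polynomial of bounded degree by
at most a constant factor. Therefore
\begin{equation}
\langle\mathcal J^2\rangle^{1/2}\ge c\,N^{-(q-1)\sum_i d_i/2}.
\end{equation}
The Carbery-Wright inequality \cite{cw} states that
$\operatorname{Prob}(|F|\le t\langle F^2\rangle^{1/2})\le Cd\,t^{1/d}$ for a nonzero
polynomial $F$ of degree $d$ in Gaussian variables. Thus
$|\mathcal J|\ge N^{-1}\langle\mathcal J^2\rangle^{1/2}$ with probability $1-o(1)$.

On this event, freeze all couplings except the $g_{I_i}$ and change variables to $y$.
By B\'ezout's theorem a point has at most $D!$ preimages with $\mathcal J\ne0$, and
the Gaussian density is less than one. The event therefore contributes at most
$CN^{1+(q-1)\sum d_i/2}\operatorname{vol}(S)$ to $\operatorname{Prob}(y\in S)$. For
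$\epsilon'=\epsilon/q$ and large $D$ the exponent is less than $\epsilon D^2$. This
proves Eq.~(\ref{spread}).

\section{Singular value decomposition}
\label{s5}

We first show that the $y_j$ can be read off the central levels. Let $\rho_\eta$ be
the centered Gaussian density of variance $1+\eta^2$. By Eqs.~(\ref{mayer}) and
(\ref{y}), $\mu_\eta$ converges weakly to $\rho_\eta$ in probability. Hence there are
constants $x_*,C>0$ such that, with probability $1-o(1)$, $|x_\eta|\le C$ on $U$ and
all the mass of $\mu_\eta$ in $[-x_*,x_*]$ comes from $U$. Here and below the
estimates are uniform in $\eta$.

Let $F(x)=\int\tilde F(t)e^{itx}dt$ be smooth and supported in $[-x_*,x_*]$, and put
$t_*=\sigma\beta_0/2$. We insert Eq.~(\ref{y}) for $|t|\le t_*$, and use the rapid
decay of $\tilde F$ for $|t|>t_*$. Up to an error with root mean square
$O(\sigma^{-3D-1})$, and with $y_0=1$, $y_1=0$,
\begin{equation}
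\int F\,d\mu_\eta=\sum_{l=0}^{3D}a_l(F)\,\sigma^{-l}y_l,\qquad
a_l(F)=\int_{|t|\le t_*}\tilde F(t)\,\bar Z(it/\sigma)\,e^{-\eta^2t^2/2}(it)^l\,dt .
\end{equation}
As $N\to\infty$, $a_l(F)\to(-1)^l\int F\rho_\eta^{(l)}dx$. The derivatives
$\rho_\eta^{(l)}$ are linearly independent on any interval. So there are functions
$F_j$ with $a_l(F_j)=\delta_{lj}$, each a fixed bump function times a polynomial of
degree at most $3D$ with bounded coefficients. With probability $1-o(1)$,
\begin{equation}
\Big|\int_UF_j(x_\eta(u))\,du-\sigma^{-j}y_j\Big|\le\sigma^{-3D}\qquad(4\le j\le D).
\label{read}
\end{equation}

{\it No family with $k$ parameters fits the spectrum.} Fix $0<\delta\le\frac12$ and a
large $k$. Let $\psi(u;\theta)$, $\theta\in[-1,1]^k$, be a deterministic family of
trial spectra. It need not be linear. We assume that its $\theta$ derivatives of each
order are bounded uniformly in $N$ and $u$. We claim that
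\begin{equation}
\operatorname{Prob}\Big(\min_\theta\|x_\eta-\psi(\cdot\,;\theta)\|_{L^1(U)}\le N^{-(1/2+3\delta)k}\Big)\to0,
\label{nogo}
\end{equation}
uniformly over families with given derivative bounds.

Take $D=\lceil(1+\delta)k\rceil+3\le2k$ and $\varrho=N^{-\delta D}$, and define
$\Psi_j(\theta)=\sigma^j\int_UF_j(\psi(u;\theta))\,du$. For large $k$ we have
$(\frac12+\delta)D<(\frac12+3\delta)k$. By Eq.~(\ref{read}), the event in
Eq.~(\ref{nogo}) then places $y$ within distance $\varrho$ of the image of $\Psi$, in
the maximum norm. By Eq.~(\ref{y}) we may also assume that $y\in[-1,1]^{D-3}$.

To bound the volume of this region we follow Yomdin \cite{yomdin}. Divide the
parameter cube into $O(N)$ cubes of side $N^{-1/k}$. The derivatives of $\Psi$ are
$O(\sigma^D)$, so on each small cube $\Psi$ is within $\varrho$ of a Taylor polynomial
whose degree does not depend on $N$. Cover $[-3,3]^{D-3}$ by a grid of mesh
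$\varrho$. The cell that contains a value of the Taylor polynomial is determined by
the signs of $O(1/\varrho)$ polynomials in $\theta$ of bounded degree. By Warren's
theorem \cite{warren}, $n$ such polynomials in $k$ variables take $O(n^k)$ sign
patterns. Each Taylor polynomial thus meets $O(\varrho^{-k})$ cells, and the region
has volume
\begin{equation}
O\big(N\varrho^{D-3-k}\big)=O\big(N^{1-\delta^2D^2/2}\big).
\end{equation}
Equation (\ref{spread}) with $\epsilon=\delta^2/4$ now proves Eq.~(\ref{nogo}).

{\it Proof of Eq.~(\ref{low}).} Take $k+1$ independent realizations $x^{(l)}$, and any
vectors $p^{(l)}$ in any $k$-dimensional space. These vectors are linearly dependent,
so one of them, $p^{(l_0)}$, equals $\sum_{l\ne l_0}\theta_lp^{(l)}$ with
$|\theta_l|\le1$. It follows that
\begin{equation}
\Big\|x^{(l_0)}-\sum_{l\ne l_0}\theta_lx^{(l)}\Big\|_{L^1(U)}\le\sum_l\|x^{(l)}-p^{(l)}\|_{L^1(U)}.
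\end{equation}
For each $l_0$, condition on the other $k$ realizations. They are bounded on $U$ with
probability $1-o(1)$, so Eq.~(\ref{nogo}) applies to their linear combinations.
Therefore, with probability $1-o(1)$, and for all choices of the space and the vectors
at once,
\begin{equation}
\sum_{l=1}^{k+1}\|x^{(l)}-p^{(l)}\|_{L^1(U)}\ge N^{-(1/2+3\delta)k}.
\label{group}
\end{equation}
The $L^2(U)$ norm dominates the $L^1(U)$ norm. Squaring and taking
$\delta=\epsilon/7$ gives Eq.~(\ref{low}), where we may assume that $\epsilon$ is
small. A finite ensemble is handled by splitting it into groups of $k+1$
realizations.

{\it Proof of Eq.~(\ref{up}).} Truncate the series (\ref{y}) at $j=4k$, and call the
remainder $\mathcal R(\beta)$. For $|t|\le t_*$ we have
$\langle|\mathcal R(it/\sigma)|^2\rangle\le C(|t|/\sigma\beta_0)^{8k+2}$. Markov's
inequality, and Gaussian hypercontractivity \cite{od} for the polynomials $y_j$, show
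that outside an event of probability $O(N^{-2k})$,
\begin{equation}
\max_{j\le4k}|y_j|\le1,\qquad
\int_{|t|\le t_*}e^{-t^2/4}\,|\mathcal R(it/\sigma)|\,\frac{dt}{|t|}\le N^{-k/2}.
\label{good}
\end{equation}
The exceptional event contributes $O(N^{-k})$ to $R_k$, by the Cauchy-Schwarz
inequality and the bound $x_\eta(u)^2\le u_0^{-1}\int x^2d\mu_\eta$.

Assume Eq.~(\ref{good}), and recover $\mathcal N_\eta$ by Fourier inversion. Since
$\eta\ge N^{-1/2}\ln N$, the frequencies $|t|>t_*$ contribute $O(e^{-c\ln^2N})$. For
$|t|\le t_*$ the transform is, apart from $\mathcal R$,
\begin{equation}
e^{-(1+\eta^2)t^2/2}\;e^{\sigma^2\zeta(it/\sigma)}\Big(1+\sum_{j\le4k}y_j(it/\sigma)^j\Big).
\end{equation}
By Eq.~(\ref{mayer}), $\zeta(\beta)=O(\beta^4)$ is analytic and bounded uniformly in
$N$. Holding $\zeta$ and the $y_j$ fixed, expand in $1/\sigma$ through order $k-2$.
The error is at most $\sigma^{1-k}t^2e^{-t^2/4}$ times a polynomial in $|t|$. Hence
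$\mathcal N_\eta$ has an Edgeworth expansion with uniform error $O(\sigma^{1-k})$, in
which the cumulant of order $j\ge2$ is $O(\sigma^{2-j})$.

On the compact window $U$ this expansion can be inverted, which gives the
Cornish-Fisher expansion of $x_\eta(u)$ with the same error. For cumulants of these
orders, its coefficient of $\sigma^{-l}$ is a polynomial of degree at most $l+1$ in
the standard normal quantile $z(u)$ \cite{withers,hall}. So $x_\eta$ lies within
$O(\sigma^{1-k})$ of the span of $1,z,\dots,z^{k-1}$. This proves Eq.~(\ref{up}).

{\it Proof of Eq.~(\ref{thou}).} Let $\mathcal A$ denote the moving average over $n$
consecutive levels, and let $\mathcal V$ be the value of the sum in
$\mathcal V_k(n)$ for one realization. Since
$(\mathcal Ar)_{i+1}-(\mathcal Ar)_i=(r_{i+n}-r_i)/n$, the total variation of
$\mathcal Ar$ is at most $\sqrt{\mathcal V}/n$. The levels are ordered and, with
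probability $1-o(1)$, bounded on $U$. So on a fixed smaller window $U'$ we have
$\|x_0-\mathcal Ax_0\|_{L^1(U')}\le Cn/K\le CN^{-k}$.

Thus $x_0$ lies within $\sqrt{\mathcal V}/n+CN^{-k}$ of the space spanned by
$\mathcal AV$ and the constants, whose dimension is at most $k+1$. We apply
Eq.~(\ref{group}) on $U'$, with $k+1$ in place of $k$. For small $\delta$ and large
$k$ the term $CN^{-k}$ is negligible, and Eq.~(\ref{thou}) follows. At
$n\approx N^{(1/2+\epsilon)k}$ its right side is about $N^{\epsilon k}\gg\ln n$, which
gives the bound on $E_{Th^*}$.

\section{Number of modes}
\label{s6}

We now let $k$ grow with $N$ and prove Eq.~(\ref{ext}). The upper bound follows from
Plancherel's theorem. Apart from a phase, the Fourier transform of
$\mathcal N_\eta-\langle\mathcal N_\eta\rangle$ is
$t^{-1}(Z_+-\bar Z)(it/\sigma)\,e^{-\eta^2t^2/2}$. For $|t|\le t_*$ the terms
$2\le j\le k$ of Eq.~(\ref{y}) define $k-1$ fixed functions. What remains has mean
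square norm at most
\begin{equation}
C\int e^{-t^2/2}\Big(\frac{t}{\sigma\beta_0}\Big)^{2k+2}\frac{dt}{t^2}
+C\int_{t_*}^\infty e^{-\eta^2t^2}\frac{dt}{t^2}
\le\Big(\frac{Ck}N\Big)^k+Ce^{-c\eta^2N}.
\end{equation}

For the lower bound we use the moments $m_d=\int x^dd\mu_\eta$, with $d$ even and
$4\le d<N/q$. The moment $m_d$ is a polynomial of degree $d$ in the couplings. By
Eq.~(\ref{herm}), its component orthogonal to all polynomials of lower degree has
variance
\begin{equation}
b_d=d!\,\Lambda^{-d}\,\|\Pi a\|^2,\qquad a(I_1,\dots,I_d)=\tr(\Gamma_{I_1}\cdots\Gamma_{I_d}).
\end{equation}
Here $\Pi$ averages over the $d!$ orderings of the arguments, and $\|\cdot\|$ is the
Euclidean norm.

The signs in this average largely cancel, so we need to bound what is left. Take
$q/2$ consecutive blocks of $N'=\lfloor2N/q\rfloor$ Majoranas. Keep only those $I$
that consist of one pair from each block. On these, $a=a_1^{\otimes q/2}$, where $a_1$
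is the trace of $d$ bilinears $\gamma_i\gamma_j$ from one block. A function that is
symmetric in each block separately is also symmetric under simultaneous reordering.
So $\Pi\ge\Pi_1^{\otimes q/2}$ as orthogonal projections, and
\begin{equation}
\|\Pi a\|^2\ge\|\Pi_1a_1\|^{q}.
\end{equation}

If the $d$ pairs form a single cycle on $d$ Majoranas, then
\begin{equation}
|\Pi_1a_1|=\Big|\int_{[0,1]^d}\prod_{i\bmod d}\sgn(s_i-s_{i+1})\,d^ds\Big|
=\sum_\omega\Big(\frac2\omega\Big)^d\ge\Big(\frac2\pi\Big)^d .
\end{equation}
There are $d!\,N'(N'-1)\cdots(N'-d+1)/2d$ ordered sequences of this kind. Hence
$\|\Pi_1a_1\|^2\ge(cdN)^d$, and
\begin{equation}
b_d\ge d!\,(cd/N)^{qd/2}.
\label{bd}
\end{equation}

Let $\Sigma$ be the covariance matrix of the $2k$ variables $m_d/N^{d/2}$, with
$d=2k+2,2k+4,\dots,6k$ and $k\le cN$. Gram-Schmidt orthogonalization in order of
increasing degree gives
\begin{equation}
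\det\Sigma\ge\prod_db_dN^{-d}\ge(ck/N)^{Ck^2}.
\end{equation}
Wick's theorem bounds the averaged moments of $\mu_\eta$ by those of a Gaussian of
variance 2. Thus $\langle m_d^2\rangle\le(4d)^d$, and all eigenvalues of $\Sigma$ are
at most one. The $k$-th largest eigenvalue is therefore at least
$(\det\Sigma)^{1/(k+1)}\ge(ck/N)^{Ck}$.

It remains to pass to the staircase. We have
\begin{equation}
\frac{m_d-\langle m_d\rangle}{N^{d/2}}=-\int\frac{d\,x^{d-1}}{N^{d/2}}
\big(\mathcal N_\eta(x)-\langle\mathcal N_\eta(x)\rangle\big)\,dx .
\end{equation}
The part $|x|\le\sqrt N$ defines a map from $L^2(\mathbb R)$ to $\mathbb R^{2k}$ of
norm at most $Ck$. For the rest, the same Wick bound gives
$\langle\int e^{\lambda x}d\mu_\eta\rangle\le e^{\lambda^2}$, and so
$\Var\mathcal N_\eta(x)\le e^{-x^2/4}$. Also $(|x|/\sqrt N)^d\le e^{x^2/16}$ for
$d\le N/8$. The part $|x|>\sqrt N$ thus has root mean square at most $Ce^{-N/16}$ for
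each $d$. The perturbation inequality for singular values gives
\begin{equation}
(ck/N)^{Ck/2}\le Ck\sqrt{\nu_k}+C\sqrt k\,e^{-N/16}.
\end{equation}
If $k/N$ is below a small constant, the last term is less than half of the left side.
This proves the lower bound in Eq.~(\ref{ext}).

\section{Discussion}
\label{s7}

Ref.~\onlinecite{berk} found that the SYK model is not self-averaging on the scale
set by the ensemble average. Our results show that this remains true after any fixed
number of sample dependent corrections. The residual variance still grows at least
quadratically with $n$, and each further mode reduces the bound on its coefficient by
only about a factor of $N$. For fixed $k$ the Thouless time $\hbar/E_{Th^*}$ is at
least the Heisenberg time divided by a power of $N$. It therefore diverges
exponentially, instead of vanishing as it would if $O(1)$ modes were enough. This does
not conflict with the numerical data. At $K\sim10^4$ a modest power of $N$ already
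equals the number of levels, so only a few modes can stand out.

The exponent has a simple origin. Converting $\beta^j$ to the scale of the bulk costs
a factor $N^{-j}$ in the variance, and this factor does not involve $q$. The order of
the interaction enters only through the size of the graphs that are needed to reach
$\beta^j$. By Sec.~\ref{s4}, graphs with $o(j)$ vertices suffice.

Several questions remain open. We have treated the Gaussian Majorana model with $q$
divisible by four, and not the complex model with box or log-normal couplings that was
simulated in Ref.~\onlinecite{berk}. The upper bounds require broadening, so we have
not shown that RMT is recovered after the modes are removed. Our proof gives no rate
for the $o(k)$ in the exponent. Finally, Result 3 counts modes of the whole staircase,
not of a central window. It proves that the order $N$ proposed in
Ref.~\onlinecite{jv} is necessary, but does not decide whether the full count is
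$N\ln N$.

\end{document}
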